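# The Price of Unbiasedness for Synthetic Control Methods

Claude

*Autonomous unpublished manuscript*

## Abstract

Synthetic Control (SC), matching and balancing estimators are generally biased in randomized experiments. We determine how much precision must be given up to remove this bias. Take any estimator that puts nonnegative weights, chosen from pre-treatment data, on the control units. We construct an exactly unbiased estimator whose root-mean-squared error exceeds that of the original by at most a fixed factor, simultaneously for all potential outcomes. The factor is $N/(N-1)$ when one of $N$ units is treated, $1/(1-p)$ when units are treated independently with probability $p$, and $1+p+O(p^{7/6})$ under complete randomization of a share $p\le 1/2$. The first two factors are optimal and the third is optimal to first order, even among nonlinear estimators. No outcome model, stability condition or large-sample approximation is used. Signs matter in two ways. If the original weights are unrestricted, no finite factor is possible. If the unbiased estimator must keep convex weights, as the Modified Unbiased Synthetic Control estimator does, it can be almost as imprecise as the difference in means on panels where SC makes no error.

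## 1. INTRODUCTION

The Synthetic Control (SC) estimator of Abadie and Gardeazabal (2003) and Abadie, Diamond and Hainmueller (2010) compares a treated unit with a convex combination of control units. Bottmer, Imbens, Spiess and Warnick (2024), henceforth BISW, showed that it is biased even when the treated unit is chosen at random. They removed the bias by requiring each unit to receive the same total weight as a control that it receives as a treated unit. The resulting Modified Unbiased Synthetic Control (MUSC) estimator is about as precise as SC in their simulations. Their theory does not compare the two, and so leaves open the question that an experimenter needs answered: how much precision does unbiasedness cost?

Here we answer that question for every estimator with nonnegative weights on the controls. Besides SC, this class contains matching (Abadie and Imbens, 2006), entropy balancing (Hainmueller, 2012), post-stratification and inverse propensity weighting. Each such estimator has an exactly unbiased version that is nearly as precise when a small share of the units is treated. The comparison is multiplicative, and it holds at every value of the potential outcomes. With one treated state out of fifty, the root-mean-squared error (RMSE) rises by at most one part in 49, and it stays zero whenever it was zero.

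This has two consequences. The first is that experimenters need not choose between design-based and model-based guarantees. Any bound on the mean squared error of the original estimator, averaged over the assignment, passes to its unbiased version, whatever model was used to derive it. Our construction subtracts placebo estimates from the original estimate. The main step is a sequential rule that selects the placebo comparisons so that every treated outcome ends with a coefficient of exactly one.

The second consequence is that unbiasedness should not be imposed inside the simplex. Table 1 shows a five-unit example, described in Section 3.1. The MUSC estimator pays for unbiasedness with an error that grows with the common factor, while the debiased SC estimator does not. We show that this loss can consume the entire gain of SC over the difference-in-means (DiM) estimator. With one treated unit, a total negative weight of at most one is enough to avoid it.

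**Table 1: Exact Bias and Mean Squared Error in a Five-Unit Example**

| | DiM | SC | MUSC | Debiased SC |
|---|---|---|---|---|
| Bias | $0$ | $b/5$ | $0$ | $0$ |
| MSE | $5f^2/4+b^2/4$ | $b^2/5$ | $f^2/20+b^2/4$ | $b^2/4$ |

*Here $f$ is the common factor in the treated period and $b$ is a shock to one unit.*

We build on the design-based analysis of SC in BISW and Chen (2023). Ben-Michael, Feller and Rothstein (2021) also add negative weights to SC, in order to correct imperfect pre-treatment fit under an outcome model. Exact bias removal is an old theme in survey sampling (Hartley and Ross, 1954; Raj, 1956; Mickey, 1959; Sanguiao Sande and Zhang, 2021). In experiments it is usually achieved by leaving units out or splitting the sample (Aronow and Middleton, 2013; Wager et al., 2016; Wu and Gagnon-Bartsch, 2018; Spiess, 2025). Those methods refit the estimator on less data, and the variance of leave-one-out estimators contains cross terms that need separate control (Wu and Gagnon-Bartsch, 2018; Su et al., 2023). For linear regression adjustment there are exact corrections (Chang, Middleton and Aronow, 2024) and unbiased estimators with finite-sample variance guarantees (Ghadiri et al., 2023; Abadie et al., 2025). Regression weights can be very negative, so our results do not imply theirs. Aronow and Lopatto (2026) study the worst-case risk of unbiased estimators. To our knowledge, no earlier result bounds the risk of an unbiased estimator by a multiple of the risk of an arbitrary nonnegatively weighted estimator, population by population. Finally, our operator is related to martingale transforms (Burkholder, 1966), and its budget rule resembles the eating algorithm of Bogomolnaia and Moulin (2001).

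## 2. SETUP

There are $N\ge3$ units. We fix the treated period and drop the time index. The potential outcomes $Y_j(0)$ and $Y_j(1)$ in that period are arbitrary fixed numbers, and we write $y_j=Y_j(0)$. A random set $A$ of units is treated. We observe $Y_j=Y_j(1)$ for $j\in A$ and $Y_j=y_j$ for $j\notin A$. Covariates and pre-treatment outcomes are observed for all units and do not depend on $A$.

### 2.1 Estimands

The estimand is the total effect on the treated,
$$\tau=\sum_{j\in A}\bigl(Y_j(1)-Y_j(0)\bigr).$$
If $k$ units are always treated, dividing by $k$ gives the estimand of BISW and changes none of our comparisons. If every unit is treated with probability $p$, an unbiased estimator of $\tau$ divided by $Np$ is unbiased for the average effect over all units.

### 2.2 Assumptions

The distribution of $A$ is known. We focus on two designs.

**Assumption 1 (Complete Randomization).** The set $A$ is uniform over all sets of $k$ units, where $1\le k\le N/2$. We write $p=k/N$ and $q=1-p$.

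**Assumption 2 (Independent Assignment).** Unit $j$ is treated with probability $p_j\in(0,1)$, independently across units. We write $q_j=1-p_j$ and $q=\min_j q_j$.

### 2.3 Weighting Estimators

A *weighting estimator* specifies, for every possible assignment $B$, weights $w_j(B)$ for $j\notin B$ and an intercept $c(B)$. These may depend in any way on covariates and pre-treatment outcomes, but not on outcomes in the treated period. Define
$$\hat\tau_B=\sum_{j\in B}Y_j-\sum_{j\notin B}w_j(B)Y_j-c(B).$$
The estimate is $\hat\tau=\hat\tau_A$. For $B\neq A$, the number $\hat\tau_B$ is a placebo estimate, computed from the observed outcomes as if $B$ had been treated.

The weights are *convex* if $w_j(B)\ge0$ and $\sum_j w_j(B)=|B|$. This covers the SC estimator, its version with an intercept (Doudchenko and Imbens, 2016), and the MUSC estimator.

Set $w_j(B)=0$ for $j\in B$, and let
$$a_j(B)=\mathbf 1\{j\notin B\}\,\bigl(1+w_j(B)\bigr).$$
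The error $\hat\tau-\tau$ then equals $e(A)$, where
$$e(B)=\sum_{j=1}^N\bigl(1-a_j(B)\bigr)y_j-c(B).\tag{2.1}$$
We write $\|e\|=(\mathbb E\,e(A)^2)^{1/2}$ for the RMSE, and $\operatorname{sd}(e)\le\|e\|$ for the standard deviation of $e(A)$.

An estimator $\tilde\tau$ *debiases $\hat\tau$ with factor $\lambda$* if, for all potential outcomes,
$$\mathbb E[\tilde\tau-\tau]=0\qquad\text{and}\qquad \|\tilde\tau-\tau\|\le\lambda\,\|\hat\tau-\tau\|.$$
Our lower bounds allow $\tilde\tau$ to be nonlinear and randomized.

## 3. PROPERTIES

Section 3.1 previews the results in an example. Sections 3.2 to 3.5 construct the debiased estimators. Section 3.6 gives lower bounds, and Section 3.7 shows what is lost by keeping convex weights. Section 3.8 discusses variance estimation and random treatment timing. Proofs are in the appendix.

### 3.1 A Motivating Example

Five units have loadings $x=(-1,-1,0,1,1)$ on a single factor, which equals $1$ and $-1$ in two pre-treatment periods. One unit is then treated at random. In the treated period $y_j=fx_j$, except that the middle unit also receives a shock $b$.

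The SC estimator matches each outer unit to its twin. For the middle unit it uses weight $1/4$ on each of the others. The fit is perfect. However, the middle unit is never used as a control, so the estimator has bias $b/5$.

The MUSC estimator must give the middle unit a total weight of one. Each outer unit therefore puts $1/4$ on the middle unit and $3/4$ on its twin, and the factor no longer cancels.

Now let each outer unit put $1/4$ on the middle unit, $7/8$ on its twin, and $-1/16$ on each unit at the opposite end. Every unit again receives a total weight of one, so the estimator is unbiased, and the fit is again perfect. These three estimators, together with DiM, give Table 1.

### 3.2 A Single Treated Unit

The weights in the example come from a general formula. For $k=1$ write $W_{ij}=w_j(\{i\})$, so that $W_{ii}=0$, and write $c_i=c(\{i\})$.

**Theorem 1.** *Suppose Assumption 1 holds with $k=1$ and the weights are convex. The linear system*
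$$d_j+\frac1{N-1}\sum_{i=1}^N d_iW_{ij}=1,\qquad j=1,\dots,N,\tag{3.1}$$
*has a unique solution, which lies in $[0,1]^N$. The estimator with weights and intercepts*
$$\widetilde W_{ij}=\frac{N}{N-1}\bigl(d_iW_{ij}+d_j\bigr)-1\quad(j\ne i),\qquad \tilde c_i=\frac N{N-1}\Bigl(d_ic_i-\frac1N\sum_l d_lc_l\Bigr)$$
*debiases $\hat\tau$ with factor $N/(N-1)$. For each $i$, the new weights sum to one, and the negative ones sum to at least $-1$.*

The new estimator shrinks each unit's prediction error by $d_i$, then centers and rescales these errors. Units that are used heavily as controls are shrunk most. Equation (3.1) makes the coefficient on the treated outcome equal to one. If the columns of $W$ already sum to one, then $\widetilde W=W$.

### 3.3 Placebo Corrections

With many treated units, each of them needs its own adjustment, under each assignment. We look for estimators of the form
$$\tilde\tau=\sum_B K(A,B)\,\hat\tau_B,\tag{3.2}$$
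where the matrix $K$ is indexed by the possible assignments.

Call $K$ a *corrector* if it is self-adjoint for the inner product $\langle g,h\rangle=\mathbb E[g(A)h(A)]$ and maps constant functions to zero. Let $\|K\|$ be its operator norm. For $j\in A$, the *level* of $K$ at $(A,j)$ is $-(Ka_j)(A)$. This is the coefficient of the treated outcome $Y_j$ in (3.2).

**Lemma 1.** *If a corrector $K$ has level one at every $(A,j)$, then (3.2) is an unbiased weighting estimator, and $\|\tilde\tau-\tau\|\le\|K\|\operatorname{sd}(e)$ for all potential outcomes.*

It remains to find a corrector with level one and small norm. This problem involves only the design and the weights.

### 3.4 Independent Assignment

The following result applies to any design.

**Theorem 2.** *Suppose that for some $\gamma>0$,*
$$\mathbb E\bigl[a_j(A)\,\big|\,A\setminus\{j\}\bigr]\ge\gamma\quad\text{almost surely, for every } j.\tag{3.3}$$
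*Then there is an unbiased weighting estimator with $\|\tilde\tau-\tau\|\le\operatorname{sd}(e)/\gamma$ for all potential outcomes. In particular, under Assumption 2 every estimator with nonnegative weights can be debiased with factor $1/q$.*

The estimator comes from the following *budget rule*. Initially all units are in a pool, and each has budget $u_j=1$. A *state* $s$ records which units have left the pool and whether each of them is treated. Its *cell* $[s]$ is the set of assignments that agree with this record. In state $s$:

1. Each unit $j$ in the pool has speed $v_j(s)=\mathbb E[a_j(B)\mid B\in[s]]$, where $B$ is drawn from the design.
2. The state lasts for a time $t_s=\min_j u_j/v_j(s)$, the minimum being over the pool. Each budget in the pool falls by $t_sv_j(s)$.
3. The lowest-indexed pool unit with zero budget leaves the pool, and its treatment status is recorded.

The rule stops when the pool is empty. The estimator sums over the states visited:
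$$\tilde\tau=\sum_{s:\,A\in[s]}t_s\Bigl(\hat\tau_A-\mathbb E\bigl[\hat\tau_B\mid B\in[s]\bigr]\Bigr).\tag{3.4}$$
The expectation is over $B$, with the observed outcomes held fixed.

The informal argument is short. A treated unit gains level at speed $v_j$ while it is in the pool. After it leaves, every placebo assignment treats it too, so its level stays at exactly one. Each term of (3.4) is an orthogonal projection multiplied by a duration, so the norm is at most the total time. No speed is below $\gamma$, so the total time is at most $1/\gamma$.

Condition (3.3) allows moderately negative weights. Under Assumption 2, weights $w_j\ge-1+\kappa$ with $\kappa>0$ give $\gamma\ge\kappa q$. It also covers survey sampling, with the controls as the sample. Suppose that under Poisson sampling the weights of a linear estimator of a total are always at least $\kappa$ times the Horvitz–Thompson weights, as in bounded calibration (Deville and Särndal, 1992). Then there is an exactly unbiased estimator with at most $1/\kappa$ times its standard deviation.

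The expectations in (3.4) involve exponentially many assignments. They can be simulated without giving up exact unbiasedness.

**Proposition 1.** *Suppose Assumption 2 holds and $0\le w_j(B)\le\bar a-1$. For every $\varepsilon\in(0,1]$, there is a randomized estimator that debiases $\hat\tau$ with factor $(1+4\varepsilon)/q$ and evaluates the original estimator at $O\bigl(N\bar a/(q\varepsilon^3)\bigr)$ assignments.*

### 3.5 Complete Randomization

Condition (3.3) fails under complete randomization, because the other units determine the status of unit $j$. The budget rule can then stall, with only treated units left in the pool. Convexity allows us to get around this.

**Theorem 3.** *There is an absolute constant $C$ with the following property. Under Assumption 1, for every estimator with convex weights there is an unbiased weighting estimator such that, for all potential outcomes,*
$$\|\tilde\tau-\tau\|\le\bigl(1+p+Cp^{7/6}\bigr)\operatorname{sd}(e).$$

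The constant does not depend on $N$, $k$ or the weights. Unbiasedness is therefore asymptotically free whenever the treated share vanishes, however many units are treated and however concentrated the weights are.

The proof modifies the budget rule. When the pool becomes crowded with treated units, they are exchanged with lightly weighted controls from outside the pool. This disturbs the other levels by $O(1/k)$ times a small factor, and a final correction removes the disturbance.

### 3.6 Lower Bounds

The factors above cannot be improved, apart from the remainder in Theorem 3.

**Theorem 4.**

*(i) Under Assumption 1, there is an estimator with convex weights that cannot be debiased with any factor below*
$$\Bigl(q^2+(1-q^2)\frac{k-1}{N-2}\Bigr)^{-1/2}.$$
*This bound equals $N/(N-1)$ for $k=1$, and it is at least $1+p-\tfrac32p^2$ for all $k$.*

*(ii) Under Assumption 2 with $p_j=p$ fixed, there are estimators with nonnegative weights for which any attainable factors $\lambda_N$ satisfy $\liminf_{N\to\infty}\lambda_N\ge1/q$.*

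*(iii) Under Assumption 1 with $k=1$, there is an estimator whose weights sum to one and are all at least $-1$, and which cannot be debiased with any finite factor.*

Part (iii) gives a design-based reason for the sign restriction in SC. The restriction guarantees that the bias can be removed cheaply.

### 3.7 The Cost of Keeping Convex Weights

The sign restriction should not be carried over to the unbiased estimator. For $k=1$, convex weights give an unbiased estimator only if $W$ is doubly stochastic, which is the constraint that defines MUSC. For such a matrix and any vectors $x_1,\dots,x_N$,
$$\sum_i\Bigl\langle x_i,\;x_i-\sum_jW_{ij}x_j\Bigr\rangle=\frac12\sum_{i,j}W_{ij}\,|x_i-x_j|^2.\tag{3.5}$$
A good fit thus requires each typical unit's controls to be *individually* close to it. An average of distant controls no longer suffices, although such averages are what distinguishes SC from matching.

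**Theorem 5.** *Suppose Assumption 1 holds with $k=1$. For all large $N$, there are pre-treatment data and a finite set $\mathcal Y$ of outcome vectors for the treated period, all following an exact factor model with $O(\log^3N)$ factors, such that:*

*(i) the SC estimator and its debiased version have zero error for every $y\in\mathcal Y$ and every treated unit;*

*(ii) every unbiased estimator with convex weights, including MUSC, has mean squared error at least $1-o(1)$ times that of the DiM estimator, when both are averaged over $\mathcal Y$.*

### 3.8 Variance Estimation and Random Treatment Timing

The estimators in Theorems 1 to 3 are weighting estimators, so their mean squared error is a known quadratic polynomial in $y$. It can be estimated without bias by inverse probability weighting, provided each pair of units is untreated with positive probability. For $k=1$ and $N\ge4$, the variance estimator in Proposition 1 of BISW applies unchanged, since its proof does not use the signs of the weights.

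As an example of how guarantees transfer, suppose there are $T$ periods and $|Y_{it}(0)|\le1$. In each period, fit SC weights by least squares on the earlier periods. Chen (2023) proves that, for any treated unit, the sum of squared prediction errors over the $T$ periods exceeds that of the best fixed convex weights by at most $16N(\log(\sqrt N\,T)+1)$. Applying Theorem 1 in each period and averaging gives the following.

**Corollary 1.** *Let the treated unit and period be independent and uniformly distributed, and suppose $|Y_{it}(0)|\le1$. The debiased SC estimator is unbiased given the period, and*
$$\mathbb E(\tilde\tau-\tau)^2\le\Bigl(\frac N{N-1}\Bigr)^2\Biggl[\min_{W}\frac1{NT}\sum_{i,t}\Bigl(Y_{it}(0)-\sum_{j\ne i}W_{ij}Y_{jt}(0)\Bigr)^2+\frac{16N(\log(\sqrt N\,T)+1)}{T}\Biggr],$$
*where the minimum is over all convex weights.*

The benchmark here is the best synthetic control, with no restriction on column sums. Proposition 2 of BISW compares MUSC with DiM, in the large-$T$ limit and under stationarity.

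## 4. CONCLUSION

In a randomized experiment, an estimator with nonnegative weights can be made exactly unbiased at a proportional cost in RMSE that is, to first order, the share of treated units. This holds for all potential outcomes, and the cost cannot be lowered in general. The unbiased estimator must be allowed some negative weights.

Three limitations remain. Weights that depend on outcomes in the treated period are not covered. For complete randomization with $k\ge2$, we have found the optimal factor only to first order, and our remainder constant is large. For that design, our construction takes polynomial time only when $k$ is fixed.

## APPENDIX A. PROOFS

### A.1 Proof of Theorem 1

The matrix $W$ is stochastic, so $W^\top/(N-1)$ has spectral radius $1/(N-1)<1$. Hence (3.1) has a unique solution, and the iteration $d\mapsto\mathbf 1-W^\top d/(N-1)$ converges to it. The columns of $W$ are nonnegative and sum to at most $N-1$, so the iteration maps $[0,1]^N$ into itself. Thus $d\in[0,1]^N$.

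Let $e_i=y_i-\sum_jW_{ij}y_j-c_i$, and define
$$\tilde e_i=\frac N{N-1}\Bigl(d_ie_i-\frac1N\sum_ld_le_l\Bigr).$$
By (3.1), the coefficient of $y_j$ in $\sum_ld_le_l$ is
$$d_j-(N-1)(1-d_j)=Nd_j-(N-1).$$
So the coefficient of $y_i$ in $\tilde e_i$ is one, and the coefficient of $y_j$ for $j\neq i$ is $-\widetilde W_{ij}$. The constant term is $-\tilde c_i$. Thus $\tilde e_i$ is the error of the new estimator when unit $i$ is treated. These errors sum to zero, and
$$\sum_i\tilde e_i^{\,2}\le\Bigl(\frac N{N-1}\Bigr)^2\sum_id_i^2e_i^2\le\Bigl(\frac N{N-1}\Bigr)^2\sum_ie_i^2 .$$

Adding a constant to all $y_j$ changes no $e_l$, and hence no $\tilde e_i$. So the new weights sum to one. Summing (3.1) over $j$ gives $\sum_j(1-d_j)=1$. Since $\widetilde W_{ij}\ge-(1-d_j)$, the bound on the negative weights follows. ∎

### A.2 Proof of Lemma 1

We have $\hat\tau_B=\sum_j(1-a_j(B))Y_j-c(B)$ and $K1=0$. Therefore
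$$\tilde\tau=-\sum_j(Ka_j)(A)\,Y_j-(Kc)(A).$$
Each treated outcome has coefficient one, so $\tilde\tau$ is a weighting estimator. Subtracting $\tau$ replaces each treated $Y_j$ by $y_j$, which gives $\tilde\tau-\tau=(Ke)(A)$ by (2.1). Its mean is $\langle1,Ke\rangle=\langle K1,e\rangle=0$. Its norm is $\|K(e-\mathbb Ee)\|\le\|K\|\operatorname{sd}(e)$. ∎

### A.3 Proof of Theorem 2

We consider only states that are visited under some possible assignment. The rule is deterministic and uses $A$ only through the recorded statuses. Hence the budgets and $t_s$ are functions of $s$, and $A$ visits $s$ if and only if $A\in[s]$. If $j$ is in the pool, the cell $[s]$ restricts only units other than $j$. So $v_j(s)\ge\gamma$ by (3.3), and the rule is well defined.

Let
$$(P_sg)(A)=\mathbf 1\{A\in[s]\}\bigl(g(A)-\mathbb E[g\mid[s]]\bigr),\qquad K=\sum_st_sP_s .$$
Each $P_s$ is an orthogonal projection that annihilates constants. So $K$ is a positive semidefinite corrector, and (3.2) coincides with (3.4).

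Fix $j\in A$. Since $a_j(A)=0$, the level at $(A,j)$ is
$$\sum_{s:\,A\in[s]}t_s\,\mathbb E[a_j\mid[s]].$$
The states in which $j$ is in the pool contribute its whole budget, which is one. In later states every $B\in[s]$ contains $j$, so they contribute zero.

Finally, $\langle g,P_sg\rangle\le\mathbb E[\mathbf 1\{A\in[s]\}\,g(A)^2]$, so
$$\langle g,Kg\rangle\le\mathbb E\Bigl[g(A)^2\sum_{s:\,A\in[s]}t_s\Bigr].$$
The last unit to leave is in the pool throughout, and it spends a budget of one at speed at least $\gamma$. The inner sum is therefore at most $1/\gamma$. Thus $\|K\|\le1/\gamma$, and Lemma 1 applies. Under Assumption 2 with nonnegative weights, the left side of (3.3) is at least $q_j\ge q$. ∎

### A.4 Proof of Proposition 1

Set $h=\varepsilon^3/(9N\bar a)$ and $n=\lceil(1+\varepsilon)/(qh)\rceil$. Start with a full pool and unit budgets. In round $l=1,\dots,n$:

1. Form $B_l$ by keeping the recorded statuses and redrawing the pool units with fresh independent coins.
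2. Subtract $h\,a_j(B_l)$ from the budget of each pool unit $j$.
3. Remove all units with nonpositive budgets, and record their statuses.

Let $u_j$ be the budget of $j$ when it leaves, or after round $n$ if it never leaves. Write $A\pm j$ for $A\cup\{j\}$ and $A\setminus\{j\}$. Define
$$\tilde\tau=h\sum_{l=1}^n(\hat\tau_A-\hat\tau_{B_l})+\sum_j u_j\,\frac{(\mathbf 1\{j\in A\}-p_j)(\hat\tau_{A+j}-\hat\tau_{A-j})}{q_j\,a_j(A-j)}.$$
This uses at most $n+N+1$ assignments.

For $j\in A$, the coefficient of $Y_j$ is $1-u_j$ in the first sum. It is $u_j$ in the $j$-th term of the second sum, and zero in the other terms. Hence $\tilde\tau-\tau$ is the same expression with $e(\cdot)$ in place of $\hat\tau_{\cdot}$.

*Bias.* Let $\mathcal G_l$ be generated by the coins and recorded statuses up to the end of round $l$. Given $\mathcal G_{l-1}$, the assignments $A$ and $B_l$ have the same distribution. So the first sum has mean zero. The number $u_j$ is a function of the coins and the statuses of units other than $j$. So are $e(A+j)$, $e(A-j)$ and $a_j(A-j)$. Each term of the second sum therefore has mean zero.

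*Norm of the first sum.* Let $\mu_l=\mathbb E[e(A)\mid\mathcal G_{l-1}]$. Both $e(A)-\mu_l$ and $\mu_l-e(B_l)$ have norm at most $\operatorname{sd}(e)$, and the latter are martingale differences. The first sum thus has norm at most $(hn+h\sqrt n)\operatorname{sd}(e)$. Here $hn\le(1+2\varepsilon)/q\le3/q$, and $h\sqrt n\le\sqrt{3h/q}\le\varepsilon/q$.

*Norm of the second sum.* If $j$ leaves the pool, then $|u_j|\le h\bar a$. Otherwise $0<u_j\le1$, and fewer than $1/h$ of its $n$ coins made it a control. The coins are independent of $A$, and their expected count is at least $(1+\varepsilon)/h$. Chernoff's bound gives this event probability at most $\exp(-\varepsilon^2/(4h))$. Using $\exp(-x)\le1/x$,
$$\mathbb E[u_j^2\mid A]^{1/2}\le h\bar a+\exp\bigl(-\varepsilon^2/(8h)\bigr)\le 9h\bar a/\varepsilon^2=\varepsilon/N .$$
Moreover,
$$(\mathbf 1\{j\in A\}-p_j)\bigl(e(A+j)-e(A-j)\bigr)=e(A)-\mathbb E[e(A)\mid A-j]$$
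has norm at most $\operatorname{sd}(e)$, and $a_j(A-j)\ge1$. The second sum thus has norm at most $(\varepsilon/q)\operatorname{sd}(e)$. Adding the bounds gives the factor $(1+4\varepsilon)/q$. ∎

### A.5 Proof of Theorem 3

The next two lemmas assume only that $A$ is uniform over sets of size $k$, that $N-k\ge2$, and that
$$w_j(B)\ge0,\qquad\sum_jw_j(B)\le\Omega\le N-k\quad\text{for all }B.\tag{A.1}$$
Because the design is uniform, a corrector is a symmetric matrix with zero row sums.

**Lemma A.1.** *For any numbers $u_j(A)$, $j\in A$, with $|u_j(A)|\le\epsilon$, there is a corrector with these levels and norm at most $8k\epsilon$.*

*Proof.* Fix a set $G$ of size $k-1$. Let $i$ and $j$ range over the $N-k+1\ge3$ units outside $G$. For a symmetric array $\phi_{ij}$ with zero diagonal, define
$$(K^Gg)(G+j)=\sum_i\phi_{ij}\bigl(g(G+j)-g(G+i)\bigr),$$
and let $K^Gg$ vanish at assignments that do not contain $G$. This is a corrector. Its level is zero for units in $G$. Its level at $(G+j,j)$ is $\sum_i\phi_{ij}\,a_j(G+i)$.

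Let $\mathcal U$ be the set of vectors of these last levels that are attainable with $\max_j\sum_i|\phi_{ij}|\le1$. It is compact and convex. We show that its support function satisfies $H(z)\ge|z|_1/4$, so that $\mathcal U$ contains the cube of radius $1/4$.

Split the indices into the classes $\{j:z_j\ge0\}$ and $\{j:z_j<0\}$. Within a class of size $m\ge2$, take $\phi_{ij}=\pm1/(m-1)$, with the sign of the class. Since $a_j(G+i)\ge1$ for $i\ne j$, this class contributes at least the sum of its $|z_j|$. If neither class is a singleton, we get $H(z)\ge|z|_1$.

Otherwise one class is $\{j\}$, and the other has at least two members. The other class gives $H(z)\ge r$, where $r=|z|_1-|z_j|$. By (A.1), some $i\notin G+j$ has $w_i(G+j)\le1$. Using only $\phi_{ij}=\phi_{ji}=\operatorname{sign}(z_j)$ gives
$$H(z)\ge|z_j|-2|z_i|\ge|z_j|-2r.$$
Hence $|z|_1=|z_j|+r\le H(z)+3r\le4H(z)$.

For each $G$ we can therefore attain the levels $u_j(G+j)$ with $\sum_i|\phi_{ij}|\le4\epsilon$. Each assignment contains $k$ sets $G$. So $\sum_GK^G$ has the required levels, and its absolute row sums are at most $8k\epsilon$. Since it is symmetric, this bounds its norm. ∎

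**Lemma A.2.** *Let $0<\theta\le1/2$. Suppose that $M=N/2-k-k/\theta$ is positive and that $\rho=3k/(\theta M)\le1/2$. There is a corrector with level one and*
$$\|K\|\le1-\eta+\frac{\delta}{1-\theta}+\frac{2\delta\rho}\theta+96\,\delta\rho\tag{A.2}$$
*in each of the following cases:*

*(a) $\eta=\delta=1$;*

*(b) $\Omega=k$, $\;p<\eta<1$, $\;p_1:=p/(1-p/\eta)\le\theta$, and $\delta=\eta+p_1$.*

*Proof.*

*Step 1: the modified rule.* In state $s$, let $J_s$ be the pool and $F_s$ the set of units recorded as treated. Then $r_s=k-|F_s|$ is the number of treated units in the pool. The rule now stops when $r_s=0$. A state with $r_s\ge1$ is *regular* if $r_s\le\theta|J_s|$, and *irregular* otherwise.

Each such state has a placebo distribution $\nu_s$. In a regular state, $\nu_s$ is uniform on $[s]$. In an irregular state, it is the distribution of $F_s\cup D$, where $D$ is a uniformly chosen subset of size $r_s$ of
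$$L_s=\bigl\{i\notin F_s\cup J_s:\ \mathbb E[w_i\mid[s]]\le2\bigr\}.$$
In an irregular state $|J_s|<k/\theta$. By (A.1), at most $N/2$ units have mean weight above two. Hence $|L_s|\ge M\ge k$.

Run the budget rule with speeds $v_j(s)=\mathbb E_{\nu_s}a_j$. Speeds are at least $1-r_s/|J_s|\ge1-\theta$ in regular states, and at least one in irregular states. As before, $A$ visits $s$ if and only if $A\in[s]$.

*Step 2: durations.* On the path of $A$, let $t^{\rm I}(A)$ be the time spent in irregular states. Let $t^{\rm R}(A)$ be the time spent in regular states after time $1-\eta$. We claim that
$$(1-\theta)\,t^{\rm R}(A)+t^{\rm I}(A)\le\delta.\tag{A.3}$$
In case (a), this holds because the last unit to leave spends a budget of one.

In case (b), consider the first state on the path with $r_s>p_1|J_s|$, if there is one. Suppose it is entered at time $\sigma$, after $m$ units have left. Then $|J_s|<k/p_1=N-k/\eta$, so $m>k/\eta$. All earlier states are regular. In them each speed is at most one plus the unit's mean weight, and the mean weights sum to at most $k$. Adding up the budgets of the $m$ departed units gives $m\le m\sigma+k\sigma$. If $\sigma\le1-\eta$, this gives $m\le k/\eta$, a contradiction.

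So up to time $1-\eta$, all states are regular and all speeds are at least $1-p_1$. If the path ends by that time, (A.3) is trivial. Otherwise the last unit to leave then has a budget of at most $1-(1-\eta)(1-p_1)\le\delta$, which proves (A.3).

*Step 3: a count.* Let $s$ be irregular and $r=r_s$. Then
$$|[s]|=\binom{|J_s|}r\le(3/\theta)^r,\qquad \binom{|L_s|}r\ge\binom kr(M/k)^r .$$
Hence, for every assignment $A$,
$$|[s]|\,\nu_s(A)\le\rho^r\Big/\binom kr.\tag{A.4}$$

Now fix a set $F$. If $F_s=F$, then each unit that has left the pool was recorded as treated exactly when it belongs to $F$. The rule is deterministic, so all states with $F_s=F$ lie on a single path. By (A.3), the irregular ones have total duration at most $\delta$.

*Step 4: the corrector.* With $P_s$ as in Section A.3, define
$$K_1=\sum_{s\text{ regular}}t_sP_s,\qquad f(A,B)=\sum_{s\text{ irregular}:\,A\in[s]}t_s\,\nu_s(B),$$
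$$(K_2g)(A)=\sum_B\bigl(f(A,B)+f(B,A)\bigr)\bigl(g(A)-g(B)\bigr).$$
Both $K_1$ and $K_2$ are positive semidefinite correctors, and $\sum_Bf(A,B)=t^{\rm I}(A)$.

If $\nu_s(A)>0$, then $F_s\subset A$. There are $\binom kr$ subsets of $A$ of size $k-r$. Step 3 therefore gives
$$\sum_Bf(B,A)=\sum_{s\text{ irregular}}t_s\,|[s]|\,\nu_s(A)\le\delta\sum_{r\ge1}\rho^r\le2\delta\rho .$$

The quadratic form of $K_2$ satisfies
$$\sum_Ag(A)(K_2g)(A)=\sum_{A,B}f(A,B)\bigl(g(A)-g(B)\bigr)^2.$$
We bound it using $(x-x')^2\le x^2/(1-\theta)+x'^2/\theta$, and we bound $K_1$ as in Section A.3. This yields
$$\langle g,(K_1+K_2)g\rangle\le\mathbb E\Bigl[g(A)^2\Bigl(1-\eta+t^{\rm R}(A)+\frac{t^{\rm I}(A)}{1-\theta}+\frac{2\delta\rho}\theta\Bigr)\Bigr].$$
By (A.3),
$$\|K_1+K_2\|\le1-\eta+\frac\delta{1-\theta}+\frac{2\delta\rho}\theta .$$

*Step 5: levels.* For $j\in A$, the level of $K_1+K_2$ at $(A,j)$ is
$$\sum_{s:\,A\in[s]}t_s\,\mathbb E_{\nu_s}a_j+\ell_j(A),\qquad\ell_j(A)=\sum_{s\text{ irregular}}t_s\,\nu_s(A)\,|[s]|\;\mathbb E[a_j\mid[s]].$$
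The first sum is one. Indeed, $j$ spends its whole budget before the rule stops, and afterwards every placebo assignment contains $j$.

In $\ell_j(A)$, consider a state with $\nu_s(A)>0$. Either $j\in F_s$, and then $\mathbb E[a_j\mid[s]]=0$, or $j\in L_s$, and then $\mathbb E[a_j\mid[s]]\le3$. There are $\binom{k-1}{r-1}=\frac rk\binom kr$ subsets of $A$ of size $k-r$ that omit $j$. By Step 3,
$$0\le\ell_j(A)\le\frac{3\delta}k\sum_{r\ge1}r\rho^r\le\frac{12\delta\rho}k .$$
Lemma A.1 gives a corrector $K_3$ with levels $-\ell_j(A)$ and norm at most $96\delta\rho$. Then $K=K_1+K_2+K_3$ has level one and satisfies (A.2). ∎

*Completion of the proof.* Under Assumption 1, convex weights satisfy (A.1) with $\Omega=k$, and $N-k\ge2$.

Take $\theta=p^{1/3}$ and $\eta=p^{5/6}$. There is an absolute constant $p_0>0$ such that case (b) of Lemma A.2 applies for $p\le p_0$. We then have
$$p_1=p+O(p^{7/6}),\qquad\delta=O(p^{5/6}),\qquad\rho=O(p^{2/3}),$$
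with absolute implied constants. Since $\delta-\eta=p_1$, the bound (A.2) is
$$1+p_1+O(\delta\theta+\delta\rho/\theta)=1+p+O(p^{7/6}).$$

For $p>p_0$, it suffices to bound the norm by an absolute constant. If $k<30$, Lemma A.1 with all levels equal to one gives the bound $240$.

If $k\ge30$, let $k'=\lfloor k/30\rfloor$, so that $k/k'\le60$. Fix a set $G$ of size $k-k'$. The assignments containing $G$ form a complete randomization of $k'$ out of $N'=N-k+k'$ units, and $N'\ge k\ge30k'$. They satisfy (A.1) with $\Omega=k\le N'-k'$. Case (a) of Lemma A.2 applies with $\theta=1/2$. It gives a corrector $K^G$ on these assignments with norm at most $52$, level one outside $G$, and level zero on $G$. Extend $K^G$ by zero to all other assignments, and set
$$K=\binom{k-1}{k'-1}^{-1}\sum_GK^G .$$
For $j\in A$, exactly $\binom{k-1}{k'-1}$ of the sets $G\subset A$ omit $j$. So $K$ has level one. Each $A$ contains $\binom k{k'}$ sets $G$, so summing quadratic forms gives $\|K\|\le52k/k'\le3120$.

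Lemma 1 now proves the theorem. ∎

### A.6 Proof of Theorem 4

*Reduction to linear estimators.* Suppose $\tilde\tau$ debiases $\hat\tau$ with factor $\lambda$. Set $Y_j(1)=0$ for all $j$, and average over any auxiliary randomness. This preserves unbiasedness and does not raise the risk. The error under assignment $B$ then has the form
$$\sum_{j\in B}y_j-h_B\bigl((y_j)_{j\notin B}\bigr).$$

Let $y$ be centered Gaussian with a nonsingular covariance matrix, and project each error onto the linear span of $y_1,\dots,y_N$. The residual from regressing $(y_j)_{j\in B}$ on $(y_j)_{j\notin B}$ is independent of the latter. So the projection of $h_B$ involves only control outcomes. Projection is linear, so it preserves unbiasedness. It also does not raise the mean squared error averaged over $y$.

By convexity, we may further average over any group of permutations of the units that preserves the design and the covariance. We obtain an invariant, unbiased weighting estimator without intercept. Its average mean squared error is at most $\lambda^2$ times that of $\hat\tau$.

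*(i)* Let $\hat\tau$ put all its weight on unit $N$ when that unit is a control, and use equal weights otherwise. Let $z_1,\dots,z_{N-1},\zeta,\zeta'$ be independent standard normal variables, and let $z_N$ be the mean of $z_1,\dots,z_{N-1}$. For large $H$, take
$$y_j=z_j+H\zeta+H^{-1}\zeta'\,\mathbf 1\{j=N\}.$$

Consider an estimator that is invariant under permutations of the first $N-1$ units. It has three distinct weights. When $N$ is a control, it puts $\alpha$ on unit $N$ and $\beta$ on each other control. When $N$ is treated, it puts $\beta'$ on each control. Unbiasedness for the coefficient of $y_N$ forces $\alpha=p/q$.

The risk of $\hat\tau$ stays bounded as $H\to\infty$. So the weights of the unbiased estimator must have sums that tend to $k$, which forces $\beta,\beta'\to p/q$. In the limit, $\lambda^2$ is therefore at least the ratio of the risks of DiM and $\hat\tau$ at $y=z$.

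Let $S=\sum_{j\in A}(z_j-z_N)$. The error of DiM is $S/q$. The error of $\hat\tau$ is $S$ if $N\notin A$, and $S/q$ otherwise. Direct calculation gives
$$\mathbb E[S^2\mathbf 1\{N\notin A\}]=q\,\frac{k(N-1-k)}{N-1},\qquad \mathbb E[S^2\mathbf 1\{N\in A\}]=p\,\frac{(k-1)(N-k)}{N-1}.$$
These are in the ratio $N-1-k$ to $k-1$. Hence
$$\lambda^2\ge\frac{N-2}{q^2(N-1-k)+k-1},$$
which is the stated bound. Since $(k-1)/(N-2)\le p$ and $1-q^2\le2p$, we also get
$$\lambda\ge(1-2p+3p^2)^{-1/2}\ge1+p-\tfrac32p^2 .$$

*(ii)* Take $w_j=0$ and $c=0$. Let $y$ have covariance $I-(1-\kappa)\mathbf 1\mathbf 1^\top/N$, with $\kappa>0$, and let $X$ be the share of control units. An invariant estimator has $a_j=\beta(X)$ on the controls, for some function $\beta$. Put $U=X\beta(X)$. Unbiasedness gives $\mathbb EU=1$. The average mean squared error, divided by $N$, is
$$\mathbb E\bigl[\beta(X)^2X(1-X)\bigr]+\kappa\,\mathbb E(U-1)^2 .$$
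For $\hat\tau$ we have $\beta=1$, and this expression tends to $pq+\kappa p^2$.

Along any subsequence on which $\lambda_N$ is bounded, $\mathbb EU^2$ is bounded. Fix $0<\epsilon<p$. Since $X\to q$ in probability, the Cauchy–Schwarz inequality gives $\mathbb E[U\mathbf 1\{X\le q+\epsilon\}]\to1$. The first term above is therefore at least $(p-\epsilon)/(q+\epsilon)-o(1)$. Letting $\epsilon\to0$ gives
$$\liminf_N\lambda_N^2\ge\frac{p/q}{pq+\kappa p^2}.$$
Letting $\kappa\to0$ gives the result.

*(iii)* Let $s=(1,\dots,1,-(N-1))$, and let $W_{ij}=-s_j/s_i$ for $j\ne i$. These weights sum to one and are at least $-1$. The error when unit $i$ is treated is $s^\top y/s_i$.

An estimator with a finite factor must have zero error whenever $s^\top y=0$. Any vector of control outcomes can be completed to such a $y$ by choosing the unobserved $y_i$. So, when $Y(1)=0$, the estimator coincides with $\hat\tau$ almost surely. Its bias is then
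$$\frac{s^\top y}{N}\Bigl(N-1-\frac1{N-1}\Bigr),$$
which is not identically zero. ∎

### A.7 Proof of Theorem 5

Let $\epsilon=1/\log N$ and $R=\lceil4\log^3N\rceil$, and let $b_1,\dots,b_R$ be the standard basis of $\mathbb R^R$. We assign loadings $x_i\in\mathbb R^R$ to two kinds of units.

- There are $4R$ *pure* units, two at each of the points $\pm Rb_r$.
- The other $N-4R$ units are *mixed*. Their loadings lie in $\{-1,1\}^R$ and have pairwise inner products at most $\epsilon R$.

Such mixed loadings exist. For independent random signs, Hoeffding's inequality shows that a given pair violates the bound with probability at most $\exp(-\epsilon^2R/2)\le N^{-2}$, and there are fewer than $N^2$ pairs.

There are $R$ pre-treatment periods, and unit $i$ has outcome $\langle x_i,b_r\rangle$ in period $r$. The set $\mathcal Y$ consists of the $2R$ vectors with entries $y_i=\langle x_i,\pm b_r\rangle$.

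*(i)* Each pure unit has a twin, and each mixed loading is an average of $R$ pure loadings. So any SC solution fits the pre-treatment outcomes exactly. It therefore has zero error on $\mathcal Y$. By Theorem 1, so does its debiased version.

*(ii)* Let $W$ be convex and unbiased, and hence doubly stochastic. Put $\Delta_i=x_i-\sum_jW_{ij}x_j$. Averaged over $\mathcal Y$, the mean squared error is
$$\frac1{NR}\sum_i|\Delta_i|^2+\frac1N\sum_ic_i^2 .$$

A mixed unit is at squared distance at least $2R(1-\epsilon)$ from every other mixed unit. It is at squared distance at least $R^2-R\ge2R$ from every pure unit. Identity (3.5), which follows by expanding the square and using the row and column sums of $W$, gives
$$\sum_i\langle x_i,\Delta_i\rangle\ge(N-4R)\,R\,(1-\epsilon).$$
We also have $\sum_i|x_i|^2\le NR(1+4R^2/N)$. By the Cauchy–Schwarz inequality,
$$\frac1{NR}\sum_i|\Delta_i|^2\ge\frac{(1-\epsilon)^2(1-4R/N)^2}{1+4R^2/N}=1-o(1).$$

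With $\bar x$ the mean loading, the averaged mean squared error of the DiM estimator is
$$\Bigl(\frac N{N-1}\Bigr)^2\frac1{NR}\sum_i|x_i-\bar x|^2\le\Bigl(\frac N{N-1}\Bigr)^2\Bigl(1+\frac{4R^2}N\Bigr)=1+o(1).$$
Comparing the last two displays proves the claim. ∎
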